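\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.2cm,right=3.2cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{nrmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gs}{\mathbb{GS}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}

\title[The model theory of the Gurarij operator system]
{A short route to the model theory\\ of the Gurarij operator system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goldbring and Lupini on the Gurarij
operator system $\gs$. We show that an embedding of a nuclear subsystem of $\gs$
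into an ultrapower of $\gs$ is approximately induced by automorphisms. This one
fact yields: (1) the characterization of $\gs$ as the existentially closed system
among the separable $1$-exact ones; (2) its characterization as the nuclear system
among the separable models of its theory; (3) the elementarity of its embeddings
into its ultrapowers; and (4) its primeness. We also prove, by counting closed
walks in a tree, that (5) quantifier elimination fails for every operator system
containing all matrix algebras, and that operator systems admit no model companion.
\end{abstract}

\maketitle

\section{Introduction}

In 1966 Gurarij \cite{Gu} found a separable Banach space $\mathbb G$ with the
property that isometric embeddings of finite-dimensional spaces into $\mathbb G$
extend, almost isometrically, to larger finite-dimensional spaces. Lusky \cite{Lus}
proved that there is only one such space. Its complete theory is well understood:
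by work of Ben Yaacov and Henson \cite{BH}, it eliminates quantifiers and has just
one separable model.

Oikhberg \cite{Oi} carried the construction over to operator spaces, and Lupini
\cite{Lu1} to operator systems. The resulting \emph{Gurarij operator system} $\gs$,
called the noncommutative Poulsen system in \cite{Lu2}, is the Fra\"iss\'e limit of
the finite-dimensional $1$-exact operator systems. The purpose of this paper is to
give a simpler proof of the main theorem of Goldbring and Lupini
\cite[Theorem 1.1]{GL}:

\begin{thm}\label{main}
\
\begin{enumerate}
\item A separable $1$-exact operator system is existentially closed if and only if
it is isomorphic to $\gs$.
\item A separable model of $\Th(\gs)$ is nuclear if and only if it is isomorphic
to $\gs$.
\item All embeddings $\gs\to\gs^\U$ are elementary.
\item $\gs$ embeds elementarily into each model of $\Th(\gs)$.
\item Quantifier elimination fails for $\Th(\gs)$, and there is no model companion
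for the theory of operator systems.
\end{enumerate}
\end{thm}

The only proof of the whole theorem that we know of is the one in \cite{GL}. It
uses perturbation estimates for almost completely contractive maps, a presentation
of $\gs$ as a limit of complemented matrix algebras, a quantitative form of
homogeneity, and approximate pushouts. Each of (1), (2) and (4) is obtained from its
own family of explicit formulas. Item (5) is proved twice. One proof rests, through
\cite{GS2}, on the work of Junge and Pisier \cite{JP} on the nonseparability of the
space of $n$-dimensional operator spaces. The other rests on the strong convergence
theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}.

None of these ingredients is needed here. About $\gs$ we use only that it is
nuclear, universal and approximately homogeneous, as was known before \cite{GL}.
The other results that we quote are textbook facts, listed in Section 2. Items
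(1)--(4) each follow in a few lines from Proposition \ref{key}, and their proofs
involve no explicit formula. Item (5) needs one formula and one elementary lemma
about matrices, which we prove in full. The argument applies to any operator system
that contains all matrix algebras.

Several of the ideas have precedents. That embeddings $\gs\to\gs^\U$ are induced by
automorphisms is shown in \cite[\S4.1]{GL}; we prove this differently, for all
nuclear subsystems, and derive (1)--(4) from it. Using the uniqueness of embeddings
into an ultrapower in this way is familiar from the hyperfinite II$_1$ factor
\cite{FGHS} and the Cuntz algebra $\mathcal O_2$ \cite{GS1}. The obstruction behind
(5) is the failure of Arveson extension in ultraproducts of matrix algebras. This
was proved by Goldbring and Sinclair using \cite{JP}, and by Ozawa using \cite{HT};
see \cite[\S4]{GS2} for both arguments. Our matrix lemma is a finite version of
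Wassermann's argument \cite{Wa}, in the form used by Pisier \cite[\S3]{Pi} to show
that the maximal operator space structure on $\ell_1^n$, $n\ge3$, is not $1$-exact.

For continuous logic we refer to \cite{BBHU}, and for its application to operator
systems to \cite[Appendix B]{GS1} and \cite{Si}. Throughout, $\U$ is a nonprincipal
ultrafilter on $\mathbb N$, and $(x_i)^\bullet$ is the element of an ultrapower
represented by $(x_i)$. Tuples are finite, maps act on them entrywise, and the norm
of a tuple is the largest norm of an entry.

\section{Preliminaries}

\subsection{Operator systems and ucp maps}

An \emph{operator system} is a closed self-adjoint subspace of some $B(H)$ that
contains the identity. We write \emph{cp} for completely positive and \emph{ucp}
for unital completely positive. The ucp maps are the unital complete contractions.
An \emph{embedding} is a unital complete isometry, and an \emph{isomorphism} is a
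surjective embedding.

An operator system $X$ is \emph{nuclear} if for each tuple $\vec a$ in $X$ and each
$\eps>0$ there are $n$ and ucp maps $\gamma\colon X\to M_n$ and
$\rho\colon M_n\to X$ with $\|\rho\gamma(\vec a)-\vec a\|<\eps$. It is
\emph{$1$-exact} if its finite-dimensional subspaces embed into matrix algebras
with completely bounded distortion arbitrarily close to $1$. Nuclear systems are
$1$-exact, and the $\ell_\infty$-sum $X\oplus Y$ of two nuclear systems is nuclear.

The following are Theorems 3.14, 6.1 and 7.5 of \cite{Pa}. Here $e_{kl}$ are the
matrix units of $M_n$.

\begin{fact}\label{cp}
Let $X$ be an operator system.
\begin{enumerate}
\item (Choi) A linear map $\eta\colon M_n\to X$ is cp if and only if
$[\eta(e_{kl})]\in M_n(X)$ is positive.
\item The relation $\eta(x)_{kl}=n\,s(e_{kl}\otimes x)$ is a bijection between the
cp maps $\eta\colon X\to M_n$ and the positive functionals $s$ on $M_n(X)$. It
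sends ucp maps to states.
\item (Arveson) A ucp map from a subsystem of $X$ to $B(H)$ extends to a ucp map
on $X$.
\end{enumerate}
\end{fact}

\subsection{Types and existentially closed systems}

We use the usual separable language for operator systems, whose embeddings are
those defined above. Variables range over unit balls, and a matrix variable is
treated as the tuple of its entries. An operator system $X$ is \emph{existentially
closed} if, for every quantifier-free $\varphi$ and every $\vec a$ in $X$, the value
of $\inf_{\vec y}\varphi(\vec a,\vec y)$ is the same in $X$ as in any operator
system containing $X$. A \emph{model companion} for operator systems is a theory
$T^*$ of operator systems such that every operator system embeds in a model of
$T^*$ and all embeddings between models of $T^*$ are elementary.

The ultrapower $X^\U$ is $\aleph_1$-saturated \cite[\S7]{BBHU}. We use this in two
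standard ways.

\begin{fact}\label{sat}
Let $Z$ be a separable operator system.
\begin{enumerate}
\item If $Z\equiv X$, and the (possibly empty) tuples $\vec a$ in $Z$ and $\vec b$
in $X^\U$ have the same type, then some elementary embedding $Z\to X^\U$ sends
$\vec a$ to $\vec b$.
\item If $X\subseteq Z$ and $X$ is existentially closed, then the diagonal
embedding $X\to X^\U$ extends to an embedding $Z\to X^\U$.
\end{enumerate}
\end{fact}

Let $T$ be a complete theory. Its space of $n$-types is compact and metrizable in
the logic topology, and the types realized in any one model are dense. The
\emph{distance} between two types is the infimum of the distances between their
realizations. Closed balls for this distance are closed in the logic topology
\cite[\S8]{BBHU}. A type $p$ is \emph{principal} if every ball of positive radius
about $p$ is a neighborhood of $p$ in the logic topology. A model is \emph{atomic}
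if it realizes only principal types.

\begin{fact}[{\cite[\S12]{BBHU}, \cite[\S1]{BU}}]\label{atomic}
A separable atomic model of $T$ is prime, that is, it embeds elementarily into
every model of $T$. Any two separable atomic models of $T$ are isomorphic.
\end{fact}

\subsection{The system \texorpdfstring{$\gs$}{GS}}

The next statement is all that we need from the construction of $\gs$.

\begin{fact}[{Lupini \cite{Lu1}, \cite[Theorem 1.3(1)]{Lu2}}]\label{gs}
The operator system $\gs$ is separable and nuclear. Moreover, it is
\begin{itemize}
\item \emph{universal:} every separable $1$-exact operator system embeds into
$\gs$;
\item \emph{approximately homogeneous:} an embedding of a finite-dimensional
subsystem of $\gs$ into $\gs$ is a pointwise limit of restrictions of automorphisms
of $\gs$.
\end{itemize}
\end{fact}

\section{The model theory of \texorpdfstring{$\gs$}{GS}}

We begin with the proposition on which items (1)--(4) of Theorem \ref{main} depend.
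The items are then proved in the order (3), (4), (5), (1), (2). The proof of (5) is
independent of the others.

\subsection{Ultrapowers and ucp maps}

Versions of the two halves of the next lemma appear in \cite[\S4.1]{GL} and
\cite[\S4]{GS2} respectively. Working with positivity instead of norms makes the
proofs short.

\begin{lemma}\label{lift}
Let $X$ be an operator system.
\begin{enumerate}
\item If $\rho\colon M_n\to X^\U$ is ucp, then there are ucp maps
$\rho_i\colon M_n\to X$ with $\rho(c)=(\rho_i(c))^\bullet$ for all $c\in M_n$.
\item If $\gamma\colon X^\U\to M_n$ is ucp, $\vec b=(\vec b_i)^\bullet$ is a tuple
in $X^\U$, and $\eps>0$, then there are ucp maps $\gamma_i\colon X\to M_n$ with
$\lim_\U\|\gamma_i(\vec b_i)-\gamma(\vec b)\|<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any cp map $\eta$ between operator systems is within $3\|\eta(1)-1\|$ of a ucp map.
Indeed, put $t=1+\|\eta(1)-1\|$, choose a state $s$ on the domain, and take
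\[
x\longmapsto t^{-1}\bigl(\eta(x)+s(x)(t1-\eta(1))\bigr).
\]
So in both parts it suffices to find cp maps that are almost unital.

(1) The matrix $[\rho(e_{kl})]$ is positive in $M_n(X^\U)=M_n(X)^\U$. It has positive
representatives: take self-adjoint ones and add scalars that tend to $0$ along
$\U$. By Fact \ref{cp}(1) they define cp maps $\eta_i\colon M_n\to X$ with
$\rho(c)=(\eta_i(c))^\bullet$. In particular $\lim_\U\|\eta_i(1)-1\|=0$.

(2) Let $S$ be the convex set of states of $M_n(X)^\U$ of the form
$(z_i)^\bullet\mapsto\lim_\U s_i(z_i)$, where the $s_i$ are states of $M_n(X)$. If
$z=(z_i)^\bullet$ with each $z_i$ self-adjoint, we can choose $s_i$ with
$z_i\le s_i(z_i)1$, and this gives $s\in S$ with $z\le s(z)1$. Thus the maximum of
$z$ over all states is attained in $S$. By the Hahn--Banach theorem, $S$ is
weak*-dense in the state space. Now approximate by an element of $S$ the state that
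corresponds to $\gamma$ under Fact \ref{cp}(2). We obtain cp maps
$\eta_i\colon X\to M_n$ for which $\lim_\U\eta_i(\vec b_i)$ and $\lim_\U\eta_i(1)$
are as close as we wish to $\gamma(\vec b)$ and $1$.
\end{proof}

The second lemma turns a pair of ucp maps into an automorphism. Its proof uses the
familiar device of amalgamating inside a direct sum; compare \cite{Oi,Lu1}.

\begin{lemma}\label{graph}
Let $\vec a,\vec b$ be tuples in $\gs$. Suppose that $\Phi,\Psi\colon\gs\to\gs$ are
ucp maps with $\|\Phi(\vec a)-\vec b\|<\eps$ and $\|\Psi(\vec b)-\vec a\|<\eps$.
Then $\|\alpha(\vec a)-\vec b\|<\eps$ for some automorphism $\alpha$ of $\gs$.
\end{lemma}

\begin{proof}
By universality there is an embedding $j\colon\gs\oplus\gs\to\gs$. The maps
\[
j_1(x)=j(x,\Phi(x))\qquad\text{and}\qquad j_2(x)=j(\Psi(x),x)
\]
are embeddings of $\gs$ into itself, and $\|j_1(\vec a)-j_2(\vec b)\|<\eps$. By
homogeneity there are automorphisms $\alpha_1,\alpha_2$ with
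$\|\alpha_1(\vec a)-\alpha_2(\vec b)\|<\eps$. Take $\alpha=\alpha_2^{-1}\alpha_1$.
\end{proof}

\begin{prop}\label{key}
Let $X\subseteq\gs$ be a nuclear subsystem and $g\colon X\to\gs^\U$ an embedding.
Let $\vec a$ be a tuple in $X$, write $g(\vec a)=(\vec b_i)^\bullet$, and let
$\eps>0$. Then for $\U$-almost every $i$ there is an automorphism $\alpha_i$ of
$\gs$ with $\|\alpha_i(\vec a)-\vec b_i\|<\eps$.
\end{prop}

\begin{proof}
Choose ucp maps $\gamma\colon X\to M_n$ and $\rho\colon M_n\to X$ with
$\|\rho\gamma(\vec a)-\vec a\|<\eps/2$. By Arveson's theorem, extend $\gamma$ to
$\gs$, and extend $\gamma g^{-1}$ from $g(X)$ to a ucp map
$\gamma'\colon\gs^\U\to M_n$. Apply Lemma \ref{lift} to $g\rho$ and to $\gamma'$.
This gives ucp maps $\rho_i\colon M_n\to\gs$ and $\gamma_i\colon\gs\to M_n$ with
\[
\lim_\U\|\rho_i\gamma(\vec a)-\vec b_i\|=\|g\rho\gamma(\vec a)-g(\vec a)\|<\eps/2,
\qquad
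\lim_\U\|\gamma_i(\vec b_i)-\gamma(\vec a)\|<\eps/2 .
\]
The second inequality implies $\lim_\U\|\rho\gamma_i(\vec b_i)-\vec a\|<\eps$. Hence
Lemma \ref{graph} applies to $\Phi=\rho_i\gamma$ and $\Psi=\rho\gamma_i$ for almost
every $i$.
\end{proof}

\begin{cor}\label{elem}
If $X\subseteq\gs$ is nuclear and $g\colon X\to\gs^\U$ is an embedding, then
\[
\varphi^{\gs^\U}(g(\vec a))=\varphi^{\gs}(\vec a)
\]
for every formula $\varphi$ and every $\vec a$ in $X$. In particular, all embeddings
$\gs\to\gs^\U$ are elementary.
\end{cor}

\begin{proof}
By {\L}o\'s's theorem the left side is $\lim_\U\varphi^{\gs}(\vec b_i)$. Since
$\varphi^{\gs}$ is uniformly continuous and invariant under automorphisms,
Proposition \ref{key} shows that this limit is $\varphi^{\gs}(\vec a)$.
\end{proof}

This proves Theorem \ref{main}(3). Nothing so far has used the assumption on $\U$,
so the corollary holds for an arbitrary ultrafilter.

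\subsection{\texorpdfstring{$\gs$}{GS} is atomic, and hence prime}

\begin{thm}\label{prime}
The system $\gs$ is atomic. Consequently it is a prime model, and each of its
elementary substructures is isomorphic to $\gs$.
\end{thm}

\begin{proof}
Let $\vec a$ be a tuple in $\gs$, and let $B$ be the closed ball of radius $\eps>0$
about $p=\tp(\vec a)$. Suppose that $B$ is not a neighborhood of $p$ in the logic
topology. The complement of $B$ is open and the types realized in $\gs$ are dense.
So there are tuples $\vec b_i$ in $\gs$ with $\tp(\vec b_i)\notin B$ and
$\tp(\vec b_i)\to p$. Then $(\vec b_i)^\bullet$ realizes $p$, and Fact \ref{sat}(1)
gives an embedding $g\colon\gs\to\gs^\U$ with $g(\vec a)=(\vec b_i)^\bullet$. By
Proposition \ref{key}, some $\vec b_i$ is within $\eps$ of a realization
$\alpha_i(\vec a)$ of $p$. This contradicts $\tp(\vec b_i)\notin B$.

Thus $\gs$ is atomic, and so are its elementary substructures. The remaining
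assertions follow from Fact \ref{atomic}.
\end{proof}

This proves Theorem \ref{main}(4).

\subsection{\texorpdfstring{$\gs$}{GS} fails to eliminate quantifiers}

In this subsection the index $k$ runs over $1,\dots,100$, and $\tau$ denotes the
normalized trace on any matrix algebra. We have not tried to optimize the constants.
The proof of the following lemma uses the standard argument for the residual
finiteness of free products and the standard bound for closed walks in a regular
tree.

\begin{lemma}\label{matrices}
For every $q$ there are $N$ and self-adjoint contractions $u_k,v_k\in M_N$ such that
\begin{enumerate}
\item $\|\sum_k\beta_k\otimes v_k\|\le1$ for all self-adjoint contractions
$\beta_k\in M_q$;
\item $\|\sum_k u_k\otimes v_k\|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a finite $\frac1{100}$-net in the set of $100$-tuples of self-adjoint
contractions in $M_q$. Choose $m$ with $|F|\,q^2(5/6)^{2m}\le1/4$.

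Call a word in the letters $1,\dots,100$ \emph{reduced} if no two adjacent letters
are equal, and let $W$ be the set of reduced words of length at most $2m$. Let
$\sigma_k$ be the involution of $W$ that exchanges $w$ and $kw$ whenever both lie in
$W$, and fixes the other words. If $k_1\cdots k_r\in W$, then
$\sigma_{k_1}\cdots\sigma_{k_r}$ sends the empty word to $k_1\cdots k_r$. Let $G$ be
the finite group generated by the $\sigma_k$, let $N=|G|$, and let $u_k\in M_N$ be
left translation by $\sigma_k$ on $\ell_2(G)$. The $u_k$ are symmetric permutation
matrices.

By construction, $\tau(u_{k_1}\cdots u_{k_{2m}})$ is $1$ if the word
$k_1\cdots k_{2m}$ can be erased by cancelling adjacent equal letters, and is $0$
otherwise. When such a word is read letter by letter, $m$ of the letters lengthen
the current reduced word, with at most $100$ choices each. The other $m$ shorten it,
with one choice each. So there are at most $\binom{2m}{m}100^m\le20^{2m}$ such
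words. For $\vec\beta\in F$, the self-adjoint matrix
$T_{\vec\beta}=\sum_k\beta_k\otimes u_k$ therefore satisfies
\[
\tau\bigl(T_{\vec\beta}^{\,2m}\bigr)\le20^{2m}.
\]
Hence it has at most $qN(5/6)^{2m}$ eigenvalues of modulus greater than $24$,
counted with multiplicity.

Choose an orthonormal eigenbasis for each $T_{\vec\beta}$, $\vec\beta\in F$. Write
each basis vector whose eigenvalue has modulus greater than $24$ as
$\sum_{l=1}^q e_l\otimes\xi_l$ with $\xi_l\in\mathbb C^N$. Let $p\in M_N$ be the
projection onto the orthogonal complement of all the vectors $\xi_l$ that arise.
Then
\[
\tau(1-p)\le|F|\,q^2(5/6)^{2m}\le\tfrac14,
\qquad
\|T_{\vec\beta}(1\otimes p)\|\le24\quad(\vec\beta\in F).
\]
Put $v_k=\frac1{25}\,pu_kp$. Since $F$ is a $\frac1{100}$-net, the norm in (1) is at
most $(24+1)/25$.

For (2), consider the unit vector
$\Omega=N^{-1/2}\sum_{h\in G}\delta_h\otimes\delta_h$. As $u_k$ is symmetric,
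\[
\langle(u_k\otimes v_k)\Omega,\Omega\rangle=\tau(u_kv_k)
=\tfrac1{25}\,\tau(u_kpu_k\,p)
\ge\tfrac1{25}\bigl(\tau(u_kpu_k)-\tau(1-p)\bigr)\ge\tfrac1{50}.
\]
Summing over $k$ gives (2).
\end{proof}

Let $D=\ell_\infty^{200}$, with minimal projections $e_k^+,e_k^-$. Put
$a_k=e_k^+-e_k^-$, and let $E\subseteq D$ be the subsystem with basis
$1,a_1,\dots,a_{100}$. Consider the existential formula
\[
\theta(\vec x)=\inf_{\vec y}\ \max\Bigl\{\Bigl\|\sum_ky_k\Bigr\|,\
\max_{k,\pm}\|1-y_k\pm x_k\|\Bigr\},
\]
a variant of Haagerup's decomposable norm \cite{Ha}.

\begin{lemma}\label{theta}
Let $Z$ be an operator system.
\begin{enumerate}
\item If $\Phi\colon D\to Z$ is ucp, then $\theta^Z(\Phi(\vec a))\le1$.
\item If $b_k\in Z$ and $u_k\in M_N$ are self-adjoint contractions, then
\[
\Bigl\|\sum_ku_k\otimes b_k\Bigr\|\le101\,\theta^Z(\vec b)-100 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $y_k=\Phi(e_k^++e_k^-)$. Then $\sum_ky_k=1$ and
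$1-y_k\pm\Phi(a_k)=\Phi(1-2e_k^\mp)$.

(2) Let $r>\theta^Z(\vec b)$, as witnessed by $\vec y$. Passing to real parts, we
may assume that the $y_k$ are self-adjoint. Then $z_k=y_k+(r-1)1$ satisfies
$z_k\pm b_k\ge0$, so
\[
2(1\otimes z_k\mp u_k\otimes b_k)
=(1\pm u_k)\otimes(z_k-b_k)+(1\mp u_k)\otimes(z_k+b_k)\ge0 .
\]
Summing over $k$, we get
$\pm\sum_ku_k\otimes b_k\le1\otimes\sum_kz_k\le(101r-100)1$.
\end{proof}

\begin{prop}\label{bad}
Suppose that every $M_n$ embeds into the operator system $Y$. Then there is an
embedding $f\colon E\to Y^\U$ with $\theta^{Y^\U}(f(\vec a))>1$.
\end{prop}

\begin{proof}
Given $q$, take $N$, $u_k$ and $v_k$ from Lemma \ref{matrices}, and regard
$D\oplus M_N\subseteq M_{200+N}$ as a subsystem of $Y$. Define a unital linear map
$f_q\colon E\to Y$ by $f_q(a_k)=(a_k,v_k)$.

We check that $f_q$ is $q$-positive. A positive element of $M_q(E)$ has the form
$\beta_0\otimes1+\sum_k\beta_k\otimes a_k$, with self-adjoint coefficients such that
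$\beta_0\pm\beta_k\ge0$ for all $k$. We must show that
$\beta_0\otimes1+\sum_k\beta_k\otimes v_k\ge0$. Adding a small scalar to $\beta_0$
and conjugating by $\beta_0^{-1/2}$, we reduce to the case $\beta_0=1$. Then the
$\beta_k$ are contractions, and Lemma \ref{matrices}(1) applies.

It follows that $f(x)=(f_q(x))^\bullet$ defines a ucp map $E\to Y^\U$. The first
coordinate of each $f_q$ is the inclusion $E\subseteq D$, so $f$ does not decrease
matrix norms. Thus $f$ is an embedding. Lemmas \ref{matrices}(2) and \ref{theta}(2)
give $\theta^Y(f_q(\vec a))\ge102/101$ for every $q$. By {\L}o\'s's theorem, the
same bound holds for $\theta^{Y^\U}(f(\vec a))$.
\end{proof}

\begin{thm}\label{noQE}
If every $M_n$ embeds into $Y$, then $\Th(Y)$ does not eliminate quantifiers. This
applies in particular to $Y=\gs$.
\end{thm}

\begin{proof}
Let $f$ be as in Proposition \ref{bad}, and let $\iota\colon D\to Y^\U$ be an
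embedding. Both $f$ and $\iota|_E$ are embeddings of $E$, so every quantifier-free
formula has the same value at $f(\vec a)$ as at $\iota(\vec a)$. But
$\theta(\iota(\vec a))\le1<\theta(f(\vec a))$ in $Y^\U$. Hence $\theta$ is not a
uniform limit of quantifier-free formulas on $Y^\U$.
\end{proof}

\begin{cor}\label{nocompanion}
There is no model companion for the theory of operator systems.
\end{cor}

\begin{proof}
Suppose that $T^*$ is one. Choose $Y\models T^*$ containing $B(\ell_2)$, and take
$f\colon E\to Y^\U$ from Proposition \ref{bad}. Choose $H$ and $Z\models T^*$ with
$Y^\U\subseteq B(H)\subseteq Z$. By Arveson's theorem $f$ extends to a ucp map
$D\to B(H)$, so Lemma \ref{theta}(1) gives
$\theta^Z(f(\vec a))\le1<\theta^{Y^\U}(f(\vec a))$. Thus the inclusion
$Y^\U\subseteq Z$ of models of $T^*$ is not elementary, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}(5).

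\begin{nrmk}
The system $E$ is $1$-exact. So Proposition \ref{bad} also shows that nuclearity
cannot be weakened to $1$-exactness in Proposition \ref{key} or Corollary
\ref{elem}.
\end{nrmk}

\subsection{Existentially closed \texorpdfstring{$1$}{1}-exact systems}

\begin{thm}\label{ec}
The system $\gs$ is existentially closed, and every separable $1$-exact
existentially closed operator system is isomorphic to it.
\end{thm}

\begin{proof}
Let $\gs\subseteq Y$, let $\varphi$ be quantifier-free, and let $\vec a$ and
$\vec b$ be tuples in $\gs$ and $Y$ respectively. We may assume that $Y$ is
separable, say $Y\subseteq B(\ell_2)$. Compress to the first $n$ coordinates and then
embed $M_n$ into $\gs$. The resulting ucp maps $Y\to\gs$ induce an embedding
$h\colon Y\to\gs^\U$. Its restriction to $\gs$ is elementary by Corollary
\ref{elem}, so
\[
\inf_{\vec y}\varphi^{\gs}(\vec a,\vec y)
=\inf_{\vec y}\varphi^{\gs^\U}(h(\vec a),\vec y)
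\le\varphi^{\gs^\U}(h(\vec a),h(\vec b))=\varphi^Y(\vec a,\vec b).
\]
Thus $\gs$ is existentially closed.

Now let $X$ be separable, $1$-exact and existentially closed. By universality we may
assume that $X\subseteq\gs$. Fact \ref{sat}(2) gives an embedding
$h\colon\gs\to X^\U\subseteq\gs^\U$ that is diagonal on $X$. As a map into $\gs^\U$,
it is elementary by Corollary \ref{elem}. Let $\varphi$ be any formula, $\vec a$ a
tuple in $X$, and $b\in\gs$. Writing $h(b)=(b_i)^\bullet$ with $b_i\in X$, we have
\[
\varphi^{\gs}(\vec a,b)=\varphi^{\gs^\U}(h(\vec a),h(b))
=\lim_\U\varphi^{\gs}(\vec a,b_i).
\]
So $\varphi^{\gs}(\vec a,\cdot)$ has the same infimum over the unit ball of $X$ as
over that of $\gs$. By the Tarski--Vaught test, $X$ is an elementary substructure of
$\gs$. Theorem \ref{prime} gives $X\cong\gs$.
\end{proof}

This proves Theorem \ref{main}(1).

\subsection{Nuclear systems elementarily equivalent to \texorpdfstring{$\gs$}{GS}}

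Since $\gs$ is nuclear, Theorem \ref{main}(2) amounts to the following.

\begin{thm}
Every separable nuclear model $X$ of $\Th(\gs)$ is isomorphic to $\gs$.
\end{thm}

\begin{proof}
By universality we may assume that $X\subseteq\gs$. By Fact \ref{sat}(1) there is an
elementary embedding $g\colon X\to\gs^\U$. For every formula $\varphi$ and every
$\vec a$ in $X$, Corollary \ref{elem} gives
\[
\varphi^X(\vec a)=\varphi^{\gs^\U}(g(\vec a))=\varphi^{\gs}(\vec a).
\]
So $X$ is an elementary substructure of $\gs$, and $X\cong\gs$ by Theorem
\ref{prime}.
\end{proof}

\end{document}
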